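\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cp}{\,\square\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal Bounds for Cartesian Products]{Optimal Bounds on the Metric Dimension\\ of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(G)$ be the metric dimension of a graph $G$, and let $\psi(G)$ be the least size of a doubly resolving set. C\'aceres et al.\ proved that $\beta(G\cp H)\le\beta(G)+\psi(H)-1$. We replace this bound by one that is exact: for every graph $H$ and every $b\ge2$, we determine the maximum of $\beta(G\cp H)$ over all graphs $G$ with $\beta(G)=b$. The same authors found $k$-connected graphs with $\beta(G)\le2k$ and $\beta(G\cp G)$ unbounded. For all $k\ge2$ we reduce $2k$ to $1+\lceil\log_3k\rceil$, which is optimal. This also solves a problem of Geneson, Kaustav and Labelle on minimum degree. Finally, we show that $\beta(G\cp G)=\beta(G)+\psi(G)-1$ occurs for all values $2\le\beta(G)\le\psi(G)$, and we determine the possible pairs $(\psi(G),\beta(G\cp G))$ up to finitely many exceptions.
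\end{abstract}

\maketitle

\section{Introduction}

A vertex $x$ of a graph $G$ \emph{resolves} two vertices $v,w$ if $d(v,x)\ne d(w,x)$. A \emph{resolving set} contains such a vertex for all distinct $v,w$, and the least size of a resolving set is the \emph{metric dimension} $\beta(G)$ \cite{HM,Slater}. This paper asks how far the metric dimension of a cartesian product is controlled by its factors.

Our graphs are finite, simple and connected, and have at least two vertices. The \emph{cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, and two pairs are adjacent if they agree in one coordinate and are adjacent in the other. Distances in $G\cp H$ are thus sums of distances in the factors. Vertices $x,y$ \emph{doubly resolve} $v,w$ if
\[
d(v,x)-d(w,x)\ne d(v,y)-d(w,y).
\]
A \emph{doubly resolving set} contains such vertices $x,y$ for all distinct $v,w$, and $\psi(G)$ denotes its least size. We write $[b]=\{1,\dots,b\}$.

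Doubly resolving sets are due to C\'aceres, Hernando, Mora, Pelayo, Puertas, Seara and Wood \cite{C}, who proved that
\begin{equation}\label{eq:old}
\beta(G\cp H)\le\beta(G)+\psi(H)-1
\end{equation}
and
\begin{equation}\label{eq:oldsquare}
\tfrac12\psi(G)\le\beta(G\cp G)\le\beta(G)+\psi(G)-1\le2\psi(G)-1.
\end{equation}
They also constructed, for all $k$ and $n$, a $k$-connected graph $G$ with $\beta(G)\le2k$ and $\beta(G\cp G)\ge n$. Later work has treated high powers of a fixed graph \cite{JP} and particular factors such as stars \cite{DJ}; see \cite{KY} for a survey that covers doubly resolving sets. We know of no earlier improvement to these three general results. In a related direction, Geneson, Kaustav and Labelle \cite{GKL} observed that a graph of metric dimension $b$ has minimum degree at most $3^{b-1}$. They showed that this is attained for $b\in\{2,3\}$, and left every $b\ge4$ open.

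In Section~\ref{sec:families} we split a doubly resolving set into $b$ parts. This gives a parameter $\psi_b(H)\le b+\psi(H)-1$, and it narrows the factor $4$ between the ends of \eqref{eq:oldsquare} to $2$. Section~\ref{sec:lattice} constructs a $3^{b-1}$-connected graph of metric dimension $b$, which solves the problem of \cite{GKL}. Our main results are in Section~\ref{sec:connected}. Theorem~\ref{thm:exact} states that
\[
\max\{\beta(G\cp H):\beta(G)=b\}=\psi_b(H)
\]
for every graph $H$ and every $b\ge2$. Theorem~\ref{thm:connected} replaces the value $2k$ above by the optimal $1+\lceil\log_3k\rceil$ for all $k\ge2$. Section~\ref{sec:examples} evaluates $\psi_b$ for complete graphs, cycles and trees.

Sections~\ref{sec:large} and \ref{sec:small} concern squares. We show that the middle inequality of \eqref{eq:oldsquare} is attained for all values $2\le\beta(G)\le\psi(G)$. We also show that every pair $(p,m)$ with $p/2\le m\le2p-1$ occurs as $(\psi(G),\beta(G\cp G))$, provided that $m>p$ or $m\ge121$. We do not classify the finitely many remaining pairs.

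\section{Doubly Resolving Families}\label{sec:families}

Let $T_1,\dots,T_b$ be nonempty sets of vertices of $H$, not necessarily distinct or disjoint. They form a \emph{doubly resolving family} if any two distinct vertices of $H$ are doubly resolved by two vertices from the same $T_i$. Let $\psi_b(H)$ be the minimum of $|T_1|+\dots+|T_b|$ over such families, so that $\psi_1=\psi$. Let $\pi(H)$ be the least number of sets in a doubly resolving family of two-element sets.

\begin{lem}\label{lem:basic}
For every graph $H$ and all $b\ge1$, writing $\psi=\psi(H)$ and $\pi=\pi(H)$,
\[
\max\{\psi,\,b+\pi\}\le\psi_b(H)\le\min\bigl\{b+\psi-1,\ \max\{b,\pi\}+\pi\bigr\}.
\]
In particular, $\frac12\psi\le\pi\le\psi-1$, and $\psi_b(H)=b+\pi$ whenever $b\ge\pi$.
\end{lem}

\begin{proof}
The union of a doubly resolving family is a doubly resolving set. The family also remains doubly resolving if each $T_i$ is replaced by its $|T_i|-1$ two-element subsets that contain a fixed vertex of $T_i$. This proves the lower bounds. For the first upper bound, add $b-1$ singletons to a minimum doubly resolving set. For the second, start from $\pi$ pairs, and add singletons or merge sets until there are $b$ sets. The bounds on $\pi$ are the case $b=1$.
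\end{proof}

The next lemma therefore strengthens \eqref{eq:old}. Its proof refines those of \cite[Theorem~4.1 and Lemma~5.2]{C}.

\begin{lem}\label{lem:upper}
For all graphs $G$ and $H$ we have $\beta(G\cp H)\le\psi_{\beta(G)}(H)$.
\end{lem}

\begin{proof}
Let $\{s_1,\dots,s_b\}$ resolve $G$, and let $T_1,\dots,T_b$ be a doubly resolving family of $H$. Suppose that $\bigcup_i\{s_i\}\times T_i$ does not resolve $(x,v)$ and $(y,w)$. Then
\[
d(v,t)-d(w,t)=d(y,s_i)-d(x,s_i)\qquad(i\in[b],\ t\in T_i).
\]
The left side is thus constant on each $T_i$, so $v=w$. As each $T_i$ is nonempty, the right side vanishes for all $i$. Hence $x=y$.
\end{proof}

\begin{thm}\label{thm:two}
For every graph $G$, with $\mu(G):=\max\{\beta(G),\pi(G)\}$,
\[
\mu(G)\le\beta(G\cp G)\le\psi_{\beta(G)}(G)\le2\mu(G).
\]
\end{thm}

\begin{proof}
The upper bounds come from Lemmas~\ref{lem:basic} and \ref{lem:upper}. Let $S$ resolve $G\cp G$. Each projection of $S$ resolves $G$ \cite[Corollary~3.2]{C}, so $|S|\ge\beta(G)$. As in \cite[Lemma~4.2]{C}, if $(x,y)\in S$ resolves $(v,w)$ and $(w,v)$, then $x,y$ doubly resolve $v,w$. Hence $|S|\ge\pi(G)$.
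\end{proof}

\section{Lattice Graphs}\label{sec:lattice}

Let $e_1,\dots,e_b$ be the unit vectors of $\Z^b$, let $\one$ be their sum, and let $\|x\|=\max_i|x_i|$. We regard a finite set $A\subset\Z^b$ as a graph, in which $x$ and $y$ are adjacent if $\|x-y\|=1$. The use of these graphs to study metric dimension is taken from \cite{GKL,Hernando,MMO}.

Call $A$ \emph{anchored}, with \emph{anchors} $s_1,\dots,s_b\in A$, if for each $i$, every $x\in A\setminus\{s_i\}$ has a neighbour $y\in A$ with $y_i=x_i-1$. Repeating such steps must lead to $s_i$, and no edge changes a coordinate by more than one. Thus $A$ is connected and
\begin{equation}\label{eq:anchor}
d(x,s_i)=x_i-(s_i)_i.
\end{equation}
In particular, $\beta(A)\le b$. In the other direction, every graph $G$ of minimum degree $\delta(G)$ satisfies
\begin{equation}\label{eq:degree}
\delta(G)\le3^{\beta(G)-1}
\end{equation}
\cite[Theorem~2.9]{GKL}. Indeed, the neighbours of a vertex in a resolving set have at most three possible distances to each other vertex of that set.

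\begin{lem}\label{lem:sum}
If $A,B\subset\Z^b$ are anchored, then so is $A+B=\{x+y:x\in A,\,y\in B\}$. If moreover $B$ is $k$-connected and $|B|\ge2k$, then $A+B$ is $k$-connected.
\end{lem}

\begin{proof}
If $x+y$ is not the sum of the two $i$-th anchors, then one summand is not the $i$-th anchor of its set, and we take the required step in that summand.

Now delete fewer than $k$ vertices. What remains of each translate $x+B$ is connected. For adjacent $x,x'\in A$, each deleted vertex lies on at most two of the $|B|$ edges $\{x+y,x'+y\}$ with $y\in B$. So one of these edges survives. The result follows since $A$ is connected.
\end{proof}

For $b=3$, the example in \cite{GKL} attaining \eqref{eq:degree} is a rhombic dodecahedron. In higher dimensions the analogous polytope, given by $|z_i|+|z_j|\le R$, has corners of too small a degree. We round it off, and let the rounding fade out slowly towards the anchors.

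\begin{thm}\label{thm:B}
For all $b\ge2$ there is an anchored $3^{b-1}$-connected set $B\subset\Z^b$ containing $\{-1,0,1\}^b$. Consequently, the largest connectivity and the largest minimum degree of a graph of metric dimension $b$ both equal $3^{b-1}$.
\end{thm}

\begin{proof}
The second assertion follows from the first and \eqref{eq:degree}. Put
\[
k=3^{b-1},\quad\tau=2b^2,\quad\rho=b(\tau+k),\quad R=4b^2\rho^2,\quad L=R/2+\rho.
\]
Write $t^+=\max\{t,0\}$. For $i\ne j$ define the \emph{excess} $u_{ij}(z)=(|z_i|+|z_j|-R)^+$, and let $\Phi(z)=\sum_{i<j}u_{ij}(z)^2$. Let $B$ be the finite set of all $z\in\Z^b$ such that
\begin{enumerate}
\item[(B1)] every excess of $z$ is at most $\rho$, and
\item[(B2)] $\Phi(z)\le\rho^2+(\|z\|-L)^+$.
\end{enumerate}
We use four consequences of this definition.
\begin{enumerate}
\item[(a)] If $\Phi(z)\le\rho^2$, then $z\in B$. In particular, $\{-1,0,1\}^b\subseteq B$.
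\item[(b)] If $z$ satisfies (B1) and $\|z\|\ge R-1$, then $z\in B$, since $b^2\rho^2\le R-1-L$.
\item[(c)] If $z\in B$, $\|z'-z\|=1$, $z'$ satisfies (B1) and $\Phi(z')<\Phi(z)$, then $z'\in B$, since $\Phi$ is integer-valued.
\item[(d)] If $z\in B$ and $|z_h|>L$, then $|z_j|<R/2$ for all $j\ne h$. Hence the excesses not involving $h$ vanish at every $z'$ with $\|z'-z\|\le1$.
\end{enumerate}

We first prove that $B$ is anchored. By (b), $s_i:=-(R+\rho)e_i\in B$. Given $z\in B\setminus\{s_i\}$, obtain $z'$ by decreasing $z_i$ by one and moving every other nonzero coordinate one step towards zero. A sum of two absolute values of coordinates can increase only if it is $|z_i|+|z_j|$ with $z_i\le0=z_j$, and it then becomes $|z_i|+1$. If $z_i\le-R$, then $|z_i|<R+\rho$ because $z\ne s_i$. So $z'$ satisfies (B1), and $z'\in B$ by (b).

If $z_i>-R$, then no excess increases. By (a) we may assume that $\Phi(z)>\rho^2$. Then $\|z\|=|z_h|>L$ for some $h$ by (B2), and $u_{hj}(z)>0$ for at least two indices $j$ by (B1) and (d). Choose such an index $j\ne i$. If $h=i$ and $z_i<0$, then $\|z'\|>\|z\|$, so $z'$ satisfies (B2). Otherwise $u_{hj}$ decreases, and (c) applies. In all cases $z'\in B$, so $B$ is anchored.

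Now let $X\subset B$ with $|X|<k$. Let $Z$ and $Z'$ be the sets of lattice points whose excesses are all at most $\tau$ and $\tau+k$, respectively. By (a), $Z\subseteq Z'\subseteq B$. Choose $c\in\{0,\dots,k-1\}$ such that the slice $\{z\in Z':z_1=c\}$ avoids $X$. This slice is connected, since its points can be moved to $ce_1$ by shrinking coordinates. For $z\in Z\setminus X$ with $z_1\ne c$, and for $\varepsilon_2,\dots,\varepsilon_b\in\{-1,0,1\}$, consider the path of points
\[
(t,z_2+\varepsilon_2,\dots,z_b+\varepsilon_b),
\]
where $t$ runs from $z_1$ (excluded) to $c$ (included). These $k$ paths are disjoint and start at neighbours of $z$. They lie in $Z'$ because $|t|\le|z_1|+k-1$ and $k\ge2$. One of them avoids $X$. Hence $Z\setminus X$ lies in one component of $B-X$.

It remains to show that each $z\in B\setminus Z$ has $k$ neighbours in $B$ at which the pair $(\Phi,\|\cdot\|)$ is lexicographically smaller, for then every vertex of $B-X$ can reach $Z$ in $B-X$. By symmetry, assume that all coordinates of $z$ are nonnegative. Below, $\varepsilon$ ranges over $\{-1,0,1\}^b$.

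\textbf{Case 1.} $\|z\|\le L$: Then $\Phi(z)\le\rho^2$. We have $u_{ij}(z+\varepsilon)\le|u_{ij}(z)+\varepsilon_i+\varepsilon_j|$. This is immediate if $z_i,z_j\ge1$, and otherwise the left side is zero because $L+2\le R$. With $g_i=2\sum_{j\ne i}u_{ij}(z)$, it follows that
\[
\Phi(z+\varepsilon)\le\Phi(z)+g\cdot\varepsilon+\tau.
\]
Since $z\notin Z$, some $g_i$ exceeds $2\tau$. Among three vectors $\varepsilon$ that differ only in coordinate $i$, at most one has $|g\cdot\varepsilon|\le\tau$. So at least $2k$ vectors have $|g\cdot\varepsilon|>\tau$, and half of all such vectors have $g\cdot\varepsilon<-\tau$. These decrease $\Phi$, and give points of $B$ by (a).

\textbf{Case 2.} $z_h\ge R$ for some $h$: By (d), each of the $k$ vectors with $\varepsilon_h=-1$ increases no excess and decreases the norm by one. The resulting points are in $B$ by (b).

\textbf{Case 3.} $L<z_h<R$ for some $h$: Let $J=\{j\ne h:u_{hj}(z)>0\}$. Then $z_j\ge1$ for all $j\in J$, and by (d) some $j\in J$ has $u_{hj}(z)>\tau$. There are $k-3^{b-1-|J|}$ vectors with $\varepsilon_h=-1$ and $\varepsilon_j\ne1$ for some $j\in J$. Each increases no excess and decreases at least one. There are $3^{b-1-|J|}$ further vectors with $\varepsilon_h=0$ and $\varepsilon_j=-1$ for all $j\in J$. Each decreases every positive excess by one and leaves every other excess at most one. It therefore preserves (B1) and decreases $\Phi$ by at least $2\tau-b>0$. By (c), all $k$ resulting points are in $B$.
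\end{proof}

\section{Highly Connected Graphs}\label{sec:connected}

Both main theorems follow from one construction. It contains a large cube on which each of a given small set of vertices measures just one coordinate.

\begin{lem}\label{lem:tables}
For all $b\ge2$ and $n\ge1$ there is a $3^{b-1}$-connected graph $G_{b,n}\subset\Z^b$ of metric dimension $b$ with the following property. For every set $Y$ of fewer than $n$ vertices, there are a vertex $x$ and a map $\iota:Y\to[b]$ such that, for all $u\in\Z^b$ with $\|u\|\le n$, the point $x+u$ is a vertex and
\[
d(x+u,y)=d(x,y)+u_{\iota(y)}\qquad\text{for all }y\in Y.
\]
\end{lem}

\begin{proof}
Take $B$ from Theorem~\ref{thm:B}, and let $\lambda$ be its diameter. Since $0\in B$, every point of $B$ has norm at most $\lambda$. Put
\[
\ell=2\lambda+2,\quad C=2(\ell+\lambda),\quad N=4bn^2(C+1),\quad D=b(N+4n).
\]
Let $\sigma(x)=\sum_ix_i$. For a large integer $D'$, define
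\[
K=\{x\in\Z_{\le0}^b:\sigma(x)\ge-D\},\qquad F=\{x\in\Z_{\le0}^b:\sigma(x)=-D'\}.
\]
Steps of the form $-e_i$ and $e_j-e_i$ show that these sets are anchored, with anchors $-De_i$ and $-D'e_i$ respectively. As $b\ge2$ and $D'$ is large, there are $a_1,\dots,a_n\in\Z_{\le0}^b$ with $\sigma(a_j)=D-D'$ whose pairwise differences have norm greater than $2(D+\ell+\lambda)+1$.

The $j$-th \emph{table} consists of the \emph{top} $A_j=a_j+\ell\one+K$ and the $b$ \emph{legs}
\[
\{a_j-De_i+t\one:t=0,1,\dots,\ell\}\qquad(i\in[b]).
\]
The legs join the anchors of $A_j$ to $F$, and a step down a leg decreases every coordinate. Hence the union $A$ of $F$ and the $n$ tables is anchored. Let $G_{b,n}=A+B$, and note that $A\subseteq G_{b,n}$. By Lemma~\ref{lem:sum} and \eqref{eq:degree}, this graph is $3^{b-1}$-connected and has metric dimension $b$.

By the choice of the $a_j$, the sums of different tables with $B$ are disjoint and have no edges between them. Fix $j$ such that $U=A_j+B$ avoids $Y$, and let $s_1,\dots,s_b$ be the anchors of $A_j$. We have $\sigma+D'\ge b(\lambda+2)$ on $U$ and $\sigma+D'\le b\lambda$ on $F+B$, so no edge joins these two sets. Thus a vertex outside $U$ with a neighbour in $U$ lies in $z+B$ for some $z$ on a leg of the $j$-th table. It is therefore within distance $\ell+\lambda$ of some $s_i$.

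For $y\in Y$, $i\in[b]$ and $x\in A_j$, let
\[
h_{y,i}(x)=d(x,s_i)+d(s_i,y)-d(x,y)\ge0,
\]
with distances taken in $G_{b,n}$. A shortest path from $x$ to $y$ leaves $U$, so for all $x$ and $y$ there is an $i$ with $h_{y,i}(x)\le C$. Equation~\eqref{eq:anchor} for $A_j$ remains true in $G_{b,n}$, as no lattice path can be shorter. Hence $h_{y,i}$ does not decrease along an edge of $A_j$ that increases coordinate $i$.

By the choice of $D$, there is a cube $Q$ of $N^b$ lattice points such that $Q+\{-2n,\dots,2n\}^b\subseteq A_j$. Call $x\in Q$ \emph{bad} for $(y,i)$ if
\[
h_{y,i}(x)\le C\quad\text{and}\quad h_{y,i}(x-2ne_i)<h_{y,i}(x+2ne_i).
\]
On a line in direction $e_i$, the nondecreasing function $\min\{h_{y,i},C+1\}$ increases on at most $C+1$ edges. If $x$ is bad, one of these edges lies between $x-2ne_i$ and $x+2ne_i$. So the line has at most $4n(C+1)$ bad points. In total, at most $|Y|\,b\cdot4n(C+1)N^{b-1}<N^b$ points are bad for some pair. Fix $x\in Q$ that is bad for no pair.

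For $y\in Y$, choose $i=\iota(y)$ with $h_{y,i}(x)\le C$. Then $h_{y,i}$ takes the same value at $x-2ne_i$ and $x+2ne_i$. If $\|u\|\le n$, then $x+u$ lies on a path in $A_j$ between these two points along which coordinate $i$ increases at every step. Therefore $h_{y,i}(x+u)$ does not depend on $u$. By \eqref{eq:anchor}, this is the required identity.
\end{proof}

\begin{thm}\label{thm:exact}
For every graph $H$ and all $b\ge2$,
\[
\max\{\beta(G\cp H):\beta(G)=b\}=\psi_b(H),
\]
and the maximum is attained by a $3^{b-1}$-connected graph $G$.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Let $G=G_{b,n}$, where $n$ is at least $\psi_b(H)$ and at least the diameter of $H$. Suppose that $S$ resolves $G\cp H$ and $|S|<\psi_b(H)$. Apply Lemma~\ref{lem:tables} to the projection of $S$ onto $G$, and put
\[
T_i=\{t:(y,t)\in S\text{ for some }y\text{ with }\iota(y)=i\}.
\]
If some $T_i$ were empty, then $S$ would not resolve $(x,v)$ and $(x+e_i,v)$. So the $T_i$ are nonempty. Since $\sum_i|T_i|\le|S|<\psi_b(H)$, they do not form a doubly resolving family. Thus there are distinct $v,w\in V(H)$ and integers $u_1,\dots,u_b$ such that $d(v,t)-d(w,t)=u_i$ for all $t\in T_i$. Here $\|u\|\le n$. For every $(y,t)\in S$,
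\[
d(x+u,y)+d(w,t)=d(x,y)+u_{\iota(y)}+d(w,t)=d(x,y)+d(v,t).
\]
So $S$ does not resolve $(x+u,w)$ and $(x,v)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:connected}
For all $k\ge2$ and $n\ge1$ there is a $k$-connected graph $G$ with
\[
\beta(G)=1+\lceil\log_3k\rceil\quad\text{and}\quad\beta(G\cp G)\ge n.
\]
No $k$-connected graph has smaller metric dimension.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{eq:degree}. Let $G=G_{b,n}$ with $b=1+\lceil\log_3k\rceil$. Let $S$ be a set of fewer than $n$ vertices of $G\cp G$. Applying Lemma~\ref{lem:tables} to the two projections of $S$ gives vertices $x$ and $x'$. Every vertex of $S$ is exactly one further from each of $(x+\one,x')$ and $(x,x'+\one)$ than from $(x,x')$. Hence $S$ is not a resolving set.
\end{proof}

\section{Complete Graphs, Cycles and Trees}\label{sec:examples}

The following values are known from \cite{C}. For $n\ge3$ we have $\psi(K_n)=n-1$, while $\psi(C_n)$ is $2$ for odd $n$ and $3$ for even $n$. For a tree, $\psi$ is the number of leaves.

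\begin{thm}\label{thm:examples}
If $H$ is a complete graph, a cycle or a tree, then every graph $G$ satisfies
\[
\beta(G\cp H)\le\max\bigl\{\psi(H),\ \beta(G)+\lceil\psi(H)/2\rceil\bigr\}.
\]
For each such $H$ and each $b\ge2$, equality holds for some $G$ with $\beta(G)=b$.
\end{thm}

\begin{proof}
Write $\psi=\psi(H)$ and $q=\lfloor\psi/2\rfloor$. By Lemma~\ref{lem:upper} and Theorem~\ref{thm:exact}, it suffices to prove that $\psi_b(H)=\max\{\psi,b+\psi-q\}$. The lower bound follows from Lemma~\ref{lem:basic}. For the upper bound, we find a doubly resolving family of $q$ sets with total size $\psi$; we can then merge sets or add singletons. For cycles and $K_2$ this is trivial, as $q=1$.

In $K_n$ with $n\ge3$, partition $n-1$ vertices into $q$ sets of size at least two. Of any two vertices $v,w$, one (say $v$) lies in one of the sets. Then $v$ and any other vertex of that set doubly resolve $v,w$.

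In a tree, number the leaves $0,\dots,\psi-1$ in their cyclic order in a plane drawing, and partition them by residue modulo $q$. An edge on the path between two vertices $v,w$ splits the leaves into two nonempty cyclic intervals. The shorter one has at most $q$ leaves, so it contains no entire class. Thus some class has a leaf $x$ on the side of $v$ and a leaf $y$ on the side of $w$. Then $d(v,x)+d(w,y)<d(v,y)+d(w,x)$, so $x,y$ doubly resolve $v,w$.
\end{proof}

The corresponding bounds in \cite{C} are $\beta(G)+\ell-1$ for a tree with $\ell$ leaves, and the smaller of $\beta(G)+n-2$ and $\max\{n-1,2\beta(G)\}$ for $K_n$.

\section{Squares of Large Dimension}\label{sec:large}

The graph $G$ in Theorem~\ref{thm:exact} is much larger than $H$, so that theorem does not decide whether \eqref{eq:oldsquare} can be improved. We now show that its upper bound cannot.

\begin{thm}\label{thm:large}
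For all $p\ge b\ge2$ there is a graph $G$ with $\beta(G)=b$, $\psi(G)=p$ and $\beta(G\cp G)=b+p-1$.
\end{thm}

For $p=2$ take $K_3$, as $\beta(K_3\cp K_3)=3$ \cite[Theorem~6.1]{C}. Now fix $b$ and $p\ge3$. In a graph with designated \emph{terminals} $t_1,\dots,t_p$, the \emph{position} and the \emph{height} of a vertex $v$ are respectively
\[
d(v,t_1)-d(v,t_2)\quad\text{and}\quad d(v,t_1)+d(v,t_2)-d(t_1,t_2).
\]
Vertices in different positions are doubly resolved by $t_1,t_2$, and vertices of different heights are resolved by $t_1$ or $t_2$. Vertices in the same position have heights of the same parity. Call the graph a \emph{frame} if
\begin{enumerate}
\item[(F1)] $\{t_1,\dots,t_p\}$ is doubly resolving and $\{t_1,\dots,t_b\}$ is resolving, and
\item[(F2)] $t_{b+1},\dots,t_p$ have distinct positions and even heights, and each is a highest vertex in its position.
\end{enumerate}

Let $G'$ and $G''$ be disjoint frames, with terminals $t_i'$ and $t_i''$, and let $\Lambda$ be the larger of their diameters. Put $N=10\Lambda$ and $M=(p+1)N$. Their \emph{composition} is built as follows. Set $t_1=t_1'$ and $t_2=t_2''$, and join $t_2'$ to $t_1''$ by a path $E$ of length $M$. For each $i\ge3$, add a new vertex $t_i$ with two \emph{arms}: a path of length $a_i'=M+iN$ to $t_i'$, and a path of length $a_i''\in\{M,M+1\}$ to $t_i''$. Join the two neighbours of $t_i$ by an edge. This edge and the arms, without $t_i$, form a path $E_i$ from $t_i'$ to $t_i''$. Choose $a_i''$ so that
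\[
\eta_i:=d_{G'}(t_1',t_i')+(a_i'+a_i''-1)+d_{G''}(t_i'',t_2'')-\bigl(d_{G'}(t_1',t_2')+M+d_{G''}(t_1'',t_2'')\bigr)
\]
is odd.

\begin{lem}\label{lem:compose}
The composition is a frame. Moreover:
\begin{enumerate}
\item[(a)] distances within $G'$ and within $G''$ are unchanged, and for each $i$, the function $d(\cdot,t_i)-d(\cdot,t_i')$ is constant on $G'$ and $d(\cdot,t_i)-d(\cdot,t_i'')$ is constant on $G''$;
\item[(b)] for $i\ne j$, the values of $d(\cdot,t_i)-d(\cdot,t_j)$ on $G'$ and on $G''$ lie in disjoint intervals.
\end{enumerate}
\end{lem}

\begin{proof}
A path that leaves $G'$ and returns to it has length at least $2M$. From a vertex of $G'$, the direct routes to $t_2$ along $E$, and to $t_i$ ($i\ge3$) along the arm at $t_i'$, are shorter than $2M$. Routes that leave $G'$ in any other way have length at least $2M$. The same holds for $G''$, which proves (a).

Call the constants in (a) $c_i'$ and $c_i''$. Then $c_i'-c_i''$ is at most $-M$ for $i=1$, at least $M$ for $i=2$, and $iN$ or $iN-1$ for $i\ge3$. These numbers differ pairwise by more than $2\Lambda$. The function in (b) is within $\Lambda$ of $c_i'-c_j'$ on $G'$ and within $\Lambda$ of $c_i''-c_j''$ on $G''$, so (b) follows.

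Call $G'\cup E\cup G''$ the \emph{base}. Within each of $G'$ and $G''$, heights are unchanged and positions are shifted by a constant. Positions in $G'$ are at most that of $t_2'$, they increase strictly along $E$, and in $G''$ they are at least that of $t_1''$. With (a), this proves both parts of (F1) for pairs in the base.

Next we claim that, for $i\ge3$, the set $\{t_1,t_2,t_i\}$ doubly resolves every pair $v,w$ in which $v$ is on an arm of $t_i$ and not in the base. For $j\in\{1,2\}$ let
\[
\gamma_j(x)=d(t_i,x)+d(t_i,t_j)-d(x,t_j).
\]
We must show that $\gamma_1$ or $\gamma_2$ differs at $v$ and $w$. Each $\gamma_j$ is nondecreasing along shortest paths from $t_i$. Also $\gamma_j(x)\le2d(t_i,x)$, with equality exactly when $x$ is on a shortest path from $t_i$ to $t_j$. Beyond (a), the argument uses only that $|a_i'-a_i''|<M-\Lambda$, so we may assume that $v$ is on the arm to $t_i'$. Then
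\[
\gamma_2(v)\le\gamma_1(v)=2d(t_i,v)<2a_i'
\quad\text{and}\quad
\gamma_2(v)\le\gamma_2(t_i')\le a_i'+a_i''+\Lambda-M<2a_i''.
\]
If $w$ is on the same arm, then $\gamma_1(w)\ne\gamma_1(v)$. If $w\ne t_i$ is on the other arm, then $\gamma_1(w)<\gamma_2(w)$. Otherwise a shortest path from $t_i$ to $w$ contains $t_i'$ or $t_i''$, so $\gamma_1(w)\ge2a_i'$ or $\gamma_2(w)\ge2a_i''$. This proves the claim. Hence the terminals form a doubly resolving set.

Consider an interior vertex of $E_i$, with shortest paths to $t_1$ and $t_2$. It is impossible that the first leaves $E_i$ at $t_i''$ and the second at $t_i'$, since exchanging the exits would reduce their total length. If both leave at the same end, call the vertex a \emph{side} vertex. It has the position of that end, and is higher than that end by twice the distance between them. Otherwise call it a \emph{middle} vertex. The middle vertices of $E_i$ have distinct positions and the odd height $\eta_i$. Since $|\eta_i-M-iN|\le3\Lambda$, the $\eta_i$ are distinct. They exceed all heights in the base, which are at most $2\Lambda$.

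For $i\ge3$, the terminal $t_i$ has the even height $\eta_i+1$, and its position is within $2\Lambda$ of $iN$. These positions are distinct, and lie strictly between those of $t_2'$ and $t_1''$. By parity, no middle vertex has the position of $t_i$. So any other vertex in that position lies on $E$ and has height $0$. This proves (F2), and shows that $\{t_1,t_2\}$ resolves $t_i$ from all other vertices.

Finally we check that $\{t_1,\dots,t_b\}$ is resolving. By the claim, we may ignore the interiors of $E_3,\dots,E_b$. By (F2) for $G'$ and $G''$, the remaining side vertices have even heights, and differ in position or height from each other and from all vertices of the base. The middle vertices of $E_i$ are then the only remaining vertices of height $\eta_i$, and their positions are distinct. This completes the proof of (F1).
\end{proof}

\begin{lem}\label{lem:rich}
There is a frame $H$ such that every resolving set of $H\cp H$ consisting of pairs of terminals has at least $b+p-1$ elements.
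\end{lem}

\begin{proof}
We construct a frame $H$ such that
\begin{enumerate}
\item[(i)] no $b-1$ terminals resolve $H$, and
\item[(ii)] for every nonconstant $f\in\{-1,1\}^p$ there are vertices $v,v'$ with $d(v,t_i)-d(v',t_i)=f_i$ for all $i$.
\end{enumerate}
By Lemma~\ref{lem:compose}(a), it suffices to find one frame for (i) and one for each $f$, and to compose them all in any order.

For (i), take $K_{b+1}$ with distinct vertices $c,t_2,\dots,t_b$, and attach a path $t_1,t_{b+1},\dots,t_p,c$. Each new vertex is alone in its position and has height $0$. Any $b$ vertices doubly resolve $K_{b+1}$, so this is a frame. On the clique, the distance to each terminal is a constant plus the distance to a clique vertex. Hence (i) holds, as $\beta(K_{b+1})=b$.

If $f_1\ne f_2$, take a path from $t_1$ to $t_2$ whose vertices are the terminals, with those satisfying $f_i=f_1$ first. The edge at which the sign changes gives $v,v'$. If $f_1=f_2$, we may assume that both equal $1$. Take the subgraph of the square grid (with only horizontal and vertical edges) induced by
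\[
\{(j,0):-p\le j\le p\}\cup\{(j,1):0\le j\le p\}.
\]
Put $t_1=(-p,0)$ and $t_2=(p,0)$. For $i\ge3$, put $t_i=(2-i,0)$ if $f_i=1$, and $t_i=(i,1)$ otherwise. The vertex $(j,y)$ has position $2j$ and height $2y$, and every pair $v=(j,1)$, $v'=(j,0)$ gives the nonconstant vector $f$. So this is a frame as required.

View a resolving set of $H\cp H$ consisting of pairs of terminals as the edge set of a bipartite graph on two copies of $[p]$. Its projections resolve $H$, so by (i) each side has at least $b$ non-isolated vertices. If one side lies in a single component, then this component has at least $p+b$ vertices, and hence at least $p+b-1$ edges.

Otherwise, give the components independent uniformly random signs. Each side is constant with probability at most $\frac12$, and these two events intersect. So some choice gives nonconstant vectors $f,g$ on the two sides, with $f_i=g_j$ for every edge $ij$. Take $v,v'$ for $f$ and $w,w'$ for $g$ from (ii). Then $(v,w')$ and $(v',w)$ are not resolved, a contradiction.
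\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $H_0=H$ be the frame from Lemma~\ref{lem:rich}, and let $H_{j+1}$ be the composition of two copies of $H_j$. Let $G=H_{2r}$, where $2^r>2p^3$. Since $G$ is a frame, $\beta(G)\le b$ and $\psi(G)\le p$. By \eqref{eq:oldsquare}, it suffices to prove that $\beta(G\cp G)\ge b+p-1$.

Let $S$ be a minimum resolving set of $G\cp G$, and let $Y$ be the union of its projections. Then $|Y|<4p$ by \eqref{eq:oldsquare}. So one of the $2^r$ disjoint copies of $H_r$ used to build $G$, say $U$, avoids $Y$. Every edge leaving $U$ does so at one of the terminals $u_1,\dots,u_p$ of $U$. Hence
\[
d(v,y)=\min_i\bigl(d(v,u_i)+d(u_i,y)\bigr)\qquad(v\in U,\ y\in Y).
\]
By Lemma~\ref{lem:compose}, for $i\ne j$ the values of $d(\cdot,u_i)-d(\cdot,u_j)$ on the $2^r$ copies of $H$ in $U$ lie in disjoint intervals. So for given $y,i,j$, the difference between the $i$-th and $j$-th terms of the minimum takes both positive and negative values on at most one copy. Since $|Y|\binom p2<2^r$, there is a copy of $H$ on which this never happens.

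For each $y\in Y$, a single term then attains the minimum throughout that copy. By Lemma~\ref{lem:compose}(a), on that copy $d(\cdot,y)$ is a constant plus the distance to one of its own terminals. Replacing each $y$ by this terminal turns $S$ into a resolving set of $H\cp H$ consisting of pairs of terminals. Thus $|S|\ge b+p-1$.
\end{proof}

\section{Squares of Small Dimension}\label{sec:small}

We finish with the lower end of \eqref{eq:oldsquare}. Every leaf belongs to every doubly resolving set, since every other vertex is exactly one further from the leaf than from its neighbour. We also use that a graph $G$ with $m\ge2$ leaves has $\beta(G\cp G)\ge m$ \cite[Lemma~9.2]{C}. The idea is to add obstructions that behave like leaves, but with a difference of three in place of one.

\begin{thm}\label{thm:small}
For all $m\ge121$ and $m\le p\le2m$ there is a graph $G$ with $\psi(G)=p$ and $\beta(G\cp G)=m$.
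\end{thm}

\begin{proof}
Let $\Delta=\{0,1,4,13,40\}\subset\Z_m$. Each element exceeds three times the previous one, and $m>120$. So a sum of three elements of $\Delta$ determines its summands as a multiset, and the same is true of a sum of two. In particular, distinct translates of $\Delta$ share at most one element.

Start with a clique on $\Z_m$. For each $j\in\Z_m$, add a leaf $w_j$ adjacent to $j$, and a vertex $v_j$ adjacent to all of $j+\Delta$. For $p-m$ values of $j$, also build a \emph{pyramid} with rows of $5,4,3,2,1$ vertices. Its bottom row is $j+\Delta$ and its other ten vertices are new. The $i$-th vertex of each new row is adjacent to the $i$-th and $(i+1)$-th vertices of the row below. Call the top vertex $u_j$. This defines $G$.

Let $h(x)$ be the distance from $x$ to the clique, and let $A(x)$ be the set of clique vertices nearest to $x$. Each $A(x)$ lies in a translate of $\Delta$. For a pyramid vertex, it consists of $h(x)+1$ consecutive vertices of the bottom row. Hence the only pairs of distinct vertices with the same set $A$ are $\{j,w_j\}$ and $\{v_j,u_j\}$. The values of $h$ in these pairs differ by $1$ and $3$ respectively.

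The distance from $x$ to a clique vertex is $h(x)$ if that vertex is in $A(x)$, and $h(x)+1$ otherwise. It follows that
\[
d(x,v_j)=h(x)+2-f_x(j)\quad\text{and}\quad d(x,w_j)=h(x)+2-g_x(j),
\]
where $f_x$ and $g_x$ are the indicator functions of $A(x)-\Delta=\{a-\delta:a\in A(x),\,\delta\in\Delta\}$ and of $A(x)$, except that $f_{v_j}(j)=g_{w_j}(j)=3$.

We first compute $\psi(G)$. The leaves doubly resolve distinct vertices $x,x'$ unless $g_x-g_{x'}$ is constant, and hence zero. This happens only for $\{x,x'\}=\{u_j,v_j\}$. That pair is doubly resolved by $v_j$ and any leaf, the two differences being $5$ and $3$. Thus $\psi(G)\le p$. Conversely, $d(u_j,z)-d(v_j,z)=3$ unless $z$ is $v_j$ or one of the ten new vertices of that pyramid. So a doubly resolving set contains one of these eleven vertices for each pyramid, as well as all $m$ leaves. Hence $\psi(G)=p$.

Since $G$ has $m$ leaves, it remains to show that $\{(v_j,w_j):j\in\Z_m\}$ resolves $G\cp G$. Suppose that $(x,y')$ and $(x',y)$ have the same distance to each of these vertices. The functions $f_x,f_{x'},g_y,g_{y'}$ have supports of total size at most $60<m$, so they have a common zero. Therefore
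\begin{equation}\label{eq:collision}
h(x)-h(x')=h(y)-h(y')\quad\text{and}\quad f_x-f_{x'}=g_y-g_{y'}.
\end{equation}

Suppose that $a\in A(x)\setminus A(x')$, and say $A(x')\subseteq j+\Delta$. Call $\delta\in\Delta$ \emph{blocked} if $a-\delta\in A(x')-\Delta$. In that case $a-j=\delta+\delta'-\delta''$ with $\delta',\delta''\in\Delta$ and $j+\delta'\in A(x')$, so $\delta''\ne\delta$. Two blocked elements $\delta_1,\delta_2$ satisfy
\[
\delta_1+\delta_1'+\delta_2''=\delta_2+\delta_2'+\delta_1'',
\]
which forces $\delta_2\in\{\delta_1,\delta_1'\}$. So at least three elements $\delta$ are not blocked. For each of them $f_x-f_{x'}$ is positive at $a-\delta$, and so $a-\delta\in A(y)$ by \eqref{eq:collision}. Say $A(y)\subseteq j'+\Delta$. Then $a-j'$ is a sum of two elements of $\Delta$ with three different choices of first summand, which is impossible.

By symmetry, $A(x)=A(x')$. Reducing \eqref{eq:collision} modulo $2$ gives $A(y)=A(y')$. Thus $|h(x)-h(x')|=|h(y)-h(y')|\in\{0,1,3\}$. If this value is $1$, then $f_x=f_{x'}$ but $g_y\ne g_{y'}$. If it is $3$, then $f_x\ne f_{x'}$ but $g_y=g_{y'}$. Both contradict \eqref{eq:collision}. So the value is $0$, and $(x,y')=(x',y)$.
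\end{proof}

Theorems~\ref{thm:large} and \ref{thm:small} together realise every pair $(p,m)$ with $p/2\le m\le2p-1$ for which $m>p$ or $m\ge121$. They also show that both ends of Theorem~\ref{thm:two} are attained. Indeed, by Lemma~\ref{lem:basic}, taking $p=b+1$ in Theorem~\ref{thm:large} gives $\beta(G\cp G)=2\mu(G)$, and taking $p=2m$ in Theorem~\ref{thm:small} gives $\beta(G\cp G)=\mu(G)$.

\end{document}
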